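# Affine spheres with special holonomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baues and Cortés realised special Kähler manifolds as parabolic affine spheres. They characterised the resulting spheres by a compatibility condition between the Kähler form and the induced connection. We show that for definite metrics this condition is automatic. We classify all locally strongly convex affine spheres, proper or improper, whose Blaschke metric is Kähler, and we find all affine spheres that induce a given special Kähler metric. More generally, we classify the locally strongly convex affine spheres whose holonomy algebra is not $\mathfrak{so}(n)$. No completeness is assumed.

## 1. Introduction

Unless stated otherwise, an *affine sphere* is a connected, locally strongly convex affine hypersphere $\varphi:M^n\to\mathbb R^{n+1}$ with $n\ge2$. It has a positive definite Blaschke metric $g$, an induced connection $\nabla$, and shape operator $\lambda\,\mathrm{Id}$. It is *elliptic*, *parabolic* or *hyperbolic* according as $\lambda>0$, $\lambda=0$ or $\lambda<0$. Let $D$ be the Levi-Civita connection of $g$, and put $K=\nabla-D$. The *cubic form* is $C(X,Y,Z)=g(K_XY,Z)$.

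We use three classical constructions.

* The *sum* of two parabolic spheres, given as graphs of $u_1(x)$ and $u_2(y)$, is the graph of $u_1(x)+u_2(y)$. Parabolas are allowed as summands.
* Let each $\varphi_i:M_i^{n_i}\to\mathbb R^{n_i+1}$, for $1\le i\le k$ with $k\geq 2$, be a hyperbolic sphere centred at $0$ or a nonzero point of $\mathbb R$. Their *Calabi product* [Ca2] is
$$(e^{t_1}\varphi_1,\dots,e^{t_k}\varphi_k),\qquad \sum(n_i+1)t_i=0.$$
It is a hyperbolic sphere. Its metric is the product of a flat $\mathbb R^{k-1}$ with constant multiples of the metrics of the factors.
* The *standard spheres* are the hypersurfaces $\{\det=1\}$ in the cones of positive definite Hermitian $r\times r$ matrices over $\mathbb R,\mathbb C,\mathbb H$ (with $r\ge3$) or $\mathbb O$ (with $r=3$). They are isometric to $SL_r(\mathbb R)/SO(r)$, $SL_r(\mathbb C)/SU(r)$, $SU^*(2r)/Sp(r)$ and $E_{6(-26)}/F_4$.

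### Previous results

A *special Kähler* structure on a Kähler manifold $(M,J,g,\omega)$ is a flat torsion-free connection $\nabla$ with $\nabla\omega=0$ and $d^\nabla J=0$.

Baues and Cortés [BC] proved, in any signature, that a simply connected special Kähler manifold is realised as a parabolic sphere, uniquely once both $g$ and $\nabla$ are prescribed. They also proved that a parabolic sphere arises in this way if and only if it has a compatible almost complex structure with $\nabla\omega=0$. The later characterisation in [KV, §2.1] also assumes $\nabla\omega=0$. So does the recent work [SA], in the form of a symplectic Hessian. Alekseevsky, Cortés and Devchand [ACD] showed that special connections come in circles.

The strongest results I know on affine spheres with restricted holonomy are the following.

* Vrancken, Li and Simon [VLS] proved that an affine sphere of constant sectional curvature is locally a quadric or $x_1\cdots x_{n+1}=1$.
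* Hu, Li and Vrancken [HLV2] proved that a locally strongly convex hypersurface with $DC=0$ is locally a quadric, a Calabi product or a standard sphere.
* Cheng, Hu, Moruz and Vrancken [CHMV] classified the affine spheres whose metric is a product of two spaces of constant curvature. They deduced that parallel Ricci tensor is equivalent to $DC=0$ for $n=3,4$.
* Calabi products were characterised under additional hypotheses on $C$ in [HLV1] and [Li].

### New results

The first theorem removes both the hypothesis $\nabla\omega=0$ and the restriction to parabolic spheres.

**Theorem A.** *Let $M^{2m}$ be an affine sphere whose Blaschke metric is Kähler for a complex structure $J$. No relation between $J$ and $\nabla$ is assumed.*

1. *If $M$ is parabolic, then $(M,J,g,\nabla)$ is special Kähler.*
2. *If $M$ is elliptic, then $m=1$.*
3. *If $M$ is hyperbolic and $m\ge2$, then $M$ is locally a Calabi product of points and two-dimensional hyperbolic spheres.*

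Conversely, every even-dimensional Calabi product as in (3) is locally Kähler.

The second theorem strengthens the uniqueness in [BC]: only the metric is prescribed. Let $M$ be a simply connected definite special Kähler manifold. Write its de Rham decomposition as $TM=V_0\oplus V_1\oplus\dots\oplus V_r$, with $V_0$ flat and the other summands irreducible. Let $\Xi_j$ be the $(3,0)$-part of $C|_{V_j}$.

**Theorem B.** *If $g$ is not flat, then every affine sphere $M\to\mathbb R^{n+1}$ with Blaschke metric $g$ is parabolic. Up to volume-preserving affine maps, these immersions are parametrised bijectively by $(u_1,\dots,u_r)\in U(1)^r$. The corresponding cubic form is $2\operatorname{Re}\sum_j u_j\Xi_j$.*

The third theorem shows that, apart from the standard spheres, the Baues–Cortés construction is the only source of irreducible special holonomy.

**Theorem C.** *Let $\mathfrak h\subset\mathfrak{so}(n)$ be the holonomy algebra of the Blaschke metric of an affine sphere $M^n$. Exactly one of the following holds.*

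1. *$\mathfrak h=\mathfrak{so}(n)$.*
2. *$\mathfrak h=\mathfrak u(m)$ with $n=2m\ge4$, and $M$ is locally the Baues–Cortés realisation of a special Kähler manifold.*
3. *$M$ is locally affinely equivalent to a standard sphere.*
4. *$\mathfrak h$ is reducible, and $M$ is locally a sum of parabolic spheres or a Calabi product.*

**Corollary D.**

1. *The Blaschke metric of an affine sphere is locally symmetric if and only if $DC=0$.*
2. *Let $\mathcal C\subset\mathbb R^{n+1}$, $n\geq 2$, be an open convex cone containing no line. Suppose that $\mathcal C$ is linearly isomorphic neither to a product of two cones nor to one of the matrix cones above. Then its Cheng–Yau affine sphere has holonomy group $SO(n)$.*

Definiteness cannot be dropped from Theorem A(1); see §8.

## 2. Preliminaries

We write $\langle\,,\rangle$ for $g$, and $\langle A,B\rangle=\operatorname{tr}AB$ for symmetric endomorphisms. Both are extended complex bilinearly, and $|\cdot|$ is the Hermitian norm. Put $(X\wedge Y)Z=\langle Y,Z\rangle X-\langle X,Z\rangle Y$. Let $R$, $\mathrm{Ric}$ and $s$ be the curvature tensor, Ricci tensor and scalar curvature of $g$. Let $(e_i)$ be an orthonormal frame.

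The structure equations of an affine sphere [NS] say that $C$ and $DC$ are totally symmetric and trace-free, and that
$$R(X,Y)=\lambda\,X\wedge Y-[K_X,K_Y].\tag{1}$$
Conversely, on a simply connected manifold such data $(g,C,\lambda)$ determine an affine sphere, uniquely up to volume-preserving affine maps. Tracing (1) gives
$$\mathrm{Ric}(X,Y)=(n-1)\lambda\langle X,Y\rangle+\langle K_X,K_Y\rangle,\qquad s=n(n-1)\lambda+|C|^2.\tag{2}$$

An affine sphere is locally the graph of a solution of an analytic elliptic equation. Hence $g$ is analytic, and $\mathfrak h$ does not change on passing to a connected open subset. In local arguments we take $M$ simply connected.

Let a dot denote the action of $\mathfrak{so}(TM)$ on tensors, and let $\Delta=\sum D^2_{e_i,e_i}$. Since $DC$ is symmetric and trace-free, the Ricci identity gives
$$\sum_{\mathrm{cyc}(X,Y,Z)}(R(X,Y)\cdot C)(Z,U,W)=0,\tag{3}$$
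$$\Delta C(Y,U,W)=\sum_i(R(e_i,Y)\cdot C)(e_i,U,W).\tag{4}$$
Identity (3) is known as the Tsinghua principle; see [CHMV, §2]. The next lemma comes from Calabi's classical formula for $\Delta|C|^2$.

**Lemma 1.** *If $g$ is Ricci-flat, or if $g$ is Einstein with constant $s$ and $\lambda=0$, then $g$ is flat.*

*Proof.* By (4), $(\Delta K)_Y=\sum_i[R(e_i,Y),K_{e_i}]+K_{\mathrm{Ric}\,Y}$. Pairing with $K$ and using (1) and (2), we get
$$\tfrac12\Delta|C|^2=|DC|^2+|R|^2+|\mathrm{Ric}|^2-(n+1)\lambda s.$$
In both cases $|C|^2$ is constant and $\lambda s=0$, so $R=0$. ∎

## 3. The basic identities

Put $T(X,Y)=(D_XK)_Y$. This is a symmetric endomorphism, it is symmetric in $X,Y$, and $\sum_i T(e_i,e_i)=0$. Differentiating (2) gives
$$2\langle T(X,Y),K_Z\rangle=(D_X\mathrm{Ric})(Y,Z)+(D_Y\mathrm{Ric})(X,Z)-(D_Z\mathrm{Ric})(X,Y).\tag{5}$$
Suppose that (5) vanishes identically as $X,Y,Z$ range over three given parallel subbundles. Differentiating again, we obtain for such $X,Y,Z$ and every $W$
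$$\langle(D_WT)(X,Y),K_Z\rangle=-\langle T(X,Y),T(W,Z)\rangle.\tag{6}$$

Each of the next two lemmas has two parts. The first part adapts a trace argument for minimal submanifolds [Ej, DR]. The second is modelled on the Bochner formulas of Siu and Sampson for harmonic maps [Sa]. Those formulas are normally integrated over a compact manifold. Here (5) makes the divergence term vanish pointwise.

**Lemma 2.** *Let $TM=V_1\oplus V_2$ be a parallel orthogonal splitting, with ranks $n_1,n_2\geq 1$ and orthonormal frames $(e_a)$ and $(f_b)$. Put $\eta=\sum K_{e_a}e_a=-\sum K_{f_b}f_b$. Then*
$$\lambda n_1n_2+|\eta|^2+\sum_{a,b}|K_{e_a}f_b|^2=0.\tag{7}$$
*Moreover, $T(V_1,V_2)=0$ and $\sum_aT(e_a,e_a)=0$.*

*Proof.* For unit vectors $X\in V_1$ and $Y\in V_2$ we have $R(X,Y)=0$. By (1),
$$0=\lambda-\langle K_XX,K_YY\rangle+|K_XY|^2.$$
Summing over the two frames gives (7).

The metric is locally a product. So (5) vanishes when each argument lies in $V_1$ or $V_2$ and not all lie in the same one. Since $R(X,Y)=0$, the Ricci identity gives $(D_XT)(Y,X)=(D_YT)(X,X)$. Pair this with $K_Y$ and apply (6):
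$$|T(X,Y)|^2=\langle T(X,X),T(Y,Y)\rangle.$$
Summing gives $\sum_{a,b}|T(e_a,f_b)|^2=-|\sum_aT(e_a,e_a)|^2$. Hence both sides vanish. ∎

**Lemma 3.** *Let $g$ be Kähler, and let $Z_1,\dots,Z_m$ be a unitary frame of $T^{1,0}M$. Then*
$$\lambda m(m-1)+\sum_{a,b}|K_{Z_a}\bar Z_b|^2=0.\tag{8}$$
*Moreover, $DC$ has type $(4,0)+(0,4)$. In particular, $C^{2,1}$ is parallel and $C^{3,0}$ is holomorphic.*

*Proof.* We have $R(Z_a,Z_b)=0$. By (1),
$$0=\langle R(Z_a,Z_b)\bar Z_b,\bar Z_a\rangle=\lambda(1-\delta_{ab})-\langle K_{Z_a}\bar Z_a,K_{Z_b}\bar Z_b\rangle+|K_{Z_a}\bar Z_b|^2.$$
Since $\sum_a K_{Z_a}\bar Z_a=0$, summing gives (8).

The Ricci form is closed and of type $(1,1)$. Thus $(D_{\bar Z_b}\mathrm{Ric})(Z_a,Z_c)=0$, and $(D_{Z_a}\mathrm{Ric})(Z_c,\bar Z_b)$ is symmetric in $a,c$. By (5), $\langle T(Z_a,\bar Z_b),K_{Z_c}\rangle=0$ for all $a,b,c$. By conjugation, the same holds with $K_{\bar Z_c}$ in place of $K_{Z_c}$. Now (6) and $R(Z_a,Z_b)=0$ give
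$$\begin{aligned}\sum_{a,b}|T(Z_a,\bar Z_b)|^2&=-\sum_{a,b}\langle(D_{Z_b}T)(Z_a,\bar Z_b),K_{\bar Z_a}\rangle\\&=-\sum_{a,b}\langle(D_{Z_a}T)(Z_b,\bar Z_b),K_{\bar Z_a}\rangle.\end{aligned}$$
The last sum vanishes because $T$ is trace-free. As $DC$ is totally symmetric, all its components of mixed type vanish. ∎

## 4. Reducible holonomy

**Proposition 4.** *If $\mathfrak h$ is reducible, then either $\lambda=0$ and $M$ is locally a sum, or $\lambda<0$ and $M$ is locally a Calabi product.*

*Proof.* Choose a splitting as in Lemma 2. By (7), $\lambda\le0$.

Suppose $\lambda=0$. By (7), $C$ has no mixed components, so the flat connection $\nabla$ preserves $V_1$ and $V_2$. In adapted affine coordinates $(x,y)$, the sphere is the graph of a function $u$ with $g=\operatorname{Hess}u$ and $\det\operatorname{Hess}u$ constant. Since $V_1\perp V_2$, we have $u=u_1(x)+u_2(y)$. Each $u_i$ then has constant Hessian determinant, so $M$ is a sum.

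Now suppose $\lambda<0$. After a translation and a dilation, $\lambda=-1$ and the affine normal is $\varphi$.

*Step 1: there is a nonzero parallel vector field.* Suppose not. The holonomy algebra splits as $\mathfrak h_1\oplus\mathfrak h_2$, where $\mathfrak h_i$ acts only on $V_i$ and annihilates no nonzero vector of $V_i$. By Lemma 2, the components of $C$ in $V_1^*\otimes S^2V_2^*$ and $S^2V_1^*\otimes V_2^*$ are parallel. They are therefore holonomy invariant, and so they vanish. It follows that $K_{e_a}f_b=0$ and $\eta\in V_1\cap V_2=0$. This contradicts (7).

Let $\zeta$ be a parallel unit vector field. Lemma 2, applied to $\mathbb R\zeta\oplus\zeta^\perp$, gives $T(\zeta,\cdot)=0$. So $K_\zeta$ is parallel.

*Step 2: the ambient space splits.* Let $E=TM\oplus\mathbb R\epsilon$ be an orthogonal sum, with $|\epsilon|=1$ and $D\epsilon=0$. Identify $E$ with $M\times\mathbb R^{n+1}$ by $X+a\epsilon\mapsto d\varphi(X)+a\varphi$. The trivial connection becomes $D+L$, where
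$$L_XY=K_XY+\langle X,Y\rangle\epsilon,\qquad L_X\epsilon=X.$$
Each $L_X$ is symmetric and trace-free. By (1), $[L_X,L_Y]=-R(X,Y)\oplus0$.

Thus $L_\zeta$ is $D$-parallel and commutes with every $L_X$. It is nonzero and trace-free, so it has at least two eigenvalues. Let $\Pi_1$ be one of its spectral projections, and put $\Pi_2=1-\Pi_1$. These projections are $D$-parallel and commute with every $L_X$. Hence they are constant projections of $\mathbb R^{n+1}$. Let $E_i$ be the image of $\Pi_i$.

Put $\epsilon_i=\Pi_i\epsilon$. Since $\Pi_iX=L_X\epsilon_i$ and $\Pi_i\ne0$, the constant $c_i=|\epsilon_i|^2$ is positive. Put $W_i=E_i\cap\epsilon_i^\perp$ and $\nu=c_2\epsilon_1-c_1\epsilon_2$. Then
$$TM=\mathbb R\nu\oplus W_1\oplus W_2$$
is a parallel orthogonal splitting. Choose corresponding product coordinates $(t,x_1,x_2)$ with $\partial_t=\nu$. Since $d(\Pi_i\varphi)(X)=\Pi_iX$, integration gives
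$$\varphi=e^{c_2t}\varphi_1(x_1)+e^{-c_1t}\varphi_2(x_2),\tag{9}$$
where $\varphi_i$ takes values in $E_i$.

From $L_\nu X=L_X\nu$ and $L_\nu\epsilon=\nu$ we get $L_\nu=c_2\Pi_1-c_1\Pi_2$. Taking the trace gives $c_2\dim E_1=c_1\dim E_2$. This is the required condition on the exponents.

*Step 3: the factors are spheres or points.* If $W_1=0$, then $\varphi_1$ is a point. Otherwise let $X\in W_1$. We have $L_X\epsilon_2=0$, and $L_XY=L_YX\in E_1\cap E_2=0$ for $Y\in W_2$. So $L_X$ vanishes on $E_2$.

For vector fields $X,Y$ on the first factor, let $K^1_XY$ be the $W_1$-component of $K_XY$. Then
$$X(Y\varphi_1)=d\varphi_1(D_XY+K^1_XY)+c_1^{-1}\langle X,Y\rangle\varphi_1.$$
Since $\langle L_X\epsilon_1,\epsilon_1\rangle=0$, we have $\operatorname{tr}K^1_X=\operatorname{tr}L_X=0$. So the volume form of $c_1^{-1}g|_{W_1}$ is parallel for the induced connection. Hence a positive constant multiple of $\varphi_1$ is the affine normal, and $\varphi_1$ is a hyperbolic sphere centred at $0$. In dimension one it is a hyperbola, which is the Calabi product of two points. The same argument applies to $\varphi_2$. ∎

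By induction, a reducible hyperbolic sphere is locally a Calabi product of points and of hyperbolic spheres of dimension at least two with irreducible holonomy. Up to scale, the latter are the non-flat de Rham factors of $g$. Likewise, a parabolic sphere is locally a sum of parabolas and irreducible parabolic spheres.

## 5. Proof of Theorem A

If $\lambda>0$, then (8) forces $m=1$.

If $\lambda=0$, then $\nabla$ is flat, and (8) shows that $C$ has type $(3,0)+(0,3)$. Equivalently, $K_XJ=-JK_X$ for all $X$. With $\omega=g(\cdot,J\cdot)$, we get
$$(\nabla_X\omega)(Y,Z)=-\langle Y,(K_XJ+JK_X)Z\rangle=0,\qquad(\nabla_XJ)Y=-2JK_XY.$$
The last expression is symmetric in $X,Y$, so $d^\nabla J=0$. Thus $M$ is special Kähler.

Let $\lambda<0$. The non-flat de Rham factors of a Kähler metric are Kähler. By §4, it therefore suffices to show that $m=1$ when $\mathfrak h$ is irreducible.

By Schur's lemma, the centre of $\mathfrak h\subset\mathfrak u(m)$ lies in $\mathbb RJ$. So either $J\in\mathfrak h$ or $\mathfrak h\subset\mathfrak{su}(m)$. In the second case $g$ is Ricci-flat, hence flat by Lemma 1, which contradicts irreducibility. Thus $J\in\mathfrak h$.

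By Lemma 3 the tensor $C^{2,1}$ is parallel, so $J$ annihilates it. But $J$ acts on tensors of this type by a nonzero scalar. Hence $C^{2,1}=0$, and (8) gives $m=1$. ∎

## 6. Proof of Theorem B

By (7), (8) and (2), every parabolic sphere with metric $g$ has a cubic form of type $(3,0)+(0,3)$ that splits along the $V_j$ and vanishes on $V_0$. In particular $C=2\operatorname{Re}\sum\Xi_j$. No $\Xi_j$ vanishes identically, by (1).

**Existence.** By Lemmas 2 and 3, $D\Xi_j$ is the $(4,0)$-part of $DC|_{V_j}$, so it is totally symmetric. Multiplying $\Xi_j$ by a unit constant replaces $K_X|_{V_j}$ by $e^{\theta J}K_X|_{V_j}$ for some constant $\theta$. This does not change $K_XK_Y$, because $K_X$ anticommutes with $J$. So each form $2\operatorname{Re}\sum u_j\Xi_j$ satisfies the structure equations with $\lambda=0$. Distinct tuples give distinct cubic forms.

**There are no proper realisations.** Suppose that $g$ is also the metric of a sphere with $\lambda\ne0$. By Theorem A, a non-flat local de Rham factor of $g$ is a surface. Its metric is the Blaschke metric of a parabolic 2-sphere, and also of a proper 2-sphere with some constant $\lambda'\ne0$. Let $\kappa$ be its Gauss curvature.

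On an affine 2-sphere with constant $\lambda$, the form $C^{3,0}$ is a holomorphic cubic differential and $|C|^2=2(\kappa-\lambda)$. Hence $\Delta\log(\kappa-\lambda)=6\kappa$ wherever $C\neq0$. The parabolic case shows that $\kappa$ is not constant on any open subset of $\{\kappa>0\}$. So there is an open set on which $d\kappa\ne0$, $\kappa>\max(0,\lambda')$, and
$$\Delta\log\kappa=6\kappa=\Delta\log(\kappa-\lambda').$$

The function $x=\log(1-\lambda'/\kappa)$ is therefore harmonic, with $dx\ne0$. Locally we may write the metric as $e^{2f}(dx^2+dy^2)$. Since $\kappa=\lambda'/(1-e^x)$, we get
$$6\kappa e^{2f}=\partial_x^2\log\kappa=\frac{e^x}{(1-e^x)^2},\qquad\text{so}\qquad e^{2f}=\frac{e^x\kappa}{6\lambda'^2}.$$
Then $-2\kappa=\Delta(2f)=\Delta\log\kappa=6\kappa$, a contradiction.

**Uniqueness.** We use the method of Calabi's rigidity theorem [Ca1]. By the splitting above, it suffices to treat one local irreducible factor. Let $\nabla$ and $\nabla'$ be two parabolic structures for $g$. By Theorem A, both are special Kähler for $J$. Let $\Xi,\Xi'$ be the $(3,0)$-parts of their cubic forms.

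Fix a point $p$ and a unitary basis $(Z_j)$ of $T_p^{1,0}M$. Extend it to $\nabla$-parallel complex vector fields $\tilde Z_j$. The $T_{\mathbb C}M$-valued $(1,0)$-form $\frac12(\mathrm{Id}-iJ)$ is $d^\nabla$-closed. So near $p$ it equals
$$\sum_j\big(dz_j\otimes\tilde Z_j+dw_j\otimes\overline{\tilde Z_j}\,\big),$$
with $z_j,w_j$ holomorphic and vanishing at $p$. The $z_j$ are coordinates, and $dw_j(p)=0$.

The form $\omega$ is $\nabla$-parallel and of type $(1,1)$. This gives
$$\sum_j dz_j\wedge dw_j=0,\qquad g(Z,\bar Z)=|dz(Z)|^2-|dw(Z)|^2\quad(Z\in T^{1,0}M).$$
Thus the matrix $(\partial_kw_j)$ is symmetric, and $|z|^2-|w|^2$ is a Kähler potential. Applying $\nabla$ to $\partial_k=\tilde Z_k+\sum_l(\partial_kw_l)\overline{\tilde Z_l}$ gives
$$\Xi_p(Z_j,Z_k,Z_l)=\partial_j\partial_kw_l(p).\tag{10}$$

Construct $z',w'$ from $\nabla'$ and the same basis. The difference of the two potentials is pluriharmonic. Its Taylor series has no purely holomorphic or purely antiholomorphic terms, so it is zero. Comparing the terms linear in $\bar z$ gives $z'=z$. Hence $|w'|^2=|w|^2$.

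By polarisation, $w'=\mathcal Uw$ for a constant unitary map $\mathcal U$ of $T^{0,1}_pM$. Choose the basis so that $\mathcal U$ is diagonal, with $w_j'=u_jw_j$. The symmetry of both Jacobians gives $(u_j-u_k)\partial_kw_j=0$. So $w_j$ depends only on those $z_k$ with $u_k=u_j$.

If $\mathcal U$ had two distinct eigenvalues, the potential would split and $g$ would be a product near $p$. Thus $\mathcal U$ is scalar. By (10), $\Xi'_p=u(p)\Xi_p$ with $|u(p)|=1$. This holds at every $p$, and both forms are holomorphic. So $u$ is holomorphic and of modulus one on the connected dense set $\{\Xi\ne0\}$. Hence it is constant. ∎

## 7. Proof of Theorem C

The main remaining cases are quaternionic Kähler metrics and locally symmetric metrics. We treat them together, using two algebraic lemmas.

Let $V$ be a Euclidean space, and give $\mathfrak{so}(V)$ the inner product $(A,B)=-\frac12\operatorname{tr}AB$. Call a subalgebra $\mathfrak u\cong\mathfrak{su}(2)$ of $\mathfrak{so}(V)$ *small* if it acts by its standard representation on a subspace $U\cong\mathbb R^3$ or $U\cong\mathbb C^2$, and trivially on $U^\perp$. Its group is then transitive on the unit sphere of $U$.

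The maps $Q$ in the next lemma are the trace-free *weak curvature tensors*. Galaev [Ga] computed these for all Riemannian holonomy algebras. We give a direct proof of the vanishing statement that we need.

**Lemma 5.** *Let $\mathfrak h\subset\mathfrak{so}(V)$ be a subalgebra, and let $\mathfrak s$ be a simple ideal of $\mathfrak h$ containing no small subalgebra. Let $Q:V\to\mathfrak h$ be linear, with*
$$\sum_{\mathrm{cyc}(X,Y,Z)}\langle Q(X)Y,Z\rangle=0,\qquad\sum_iQ(e_i)e_i=0.$$
*Then $Q(V)\perp\mathfrak s$.*

*Proof.* For $B\in\mathfrak s$, put $Y=e_i$ and $Z=Be_i$ in the cyclic identity, and sum over $i$. This gives
$$(Q(X),B)=-\sum_i\langle Q(e_i)Be_i,X\rangle=-\sum_i\langle[Q(e_i),B]e_i,X\rangle.$$
Let $(A_a)$ be an orthonormal basis of $\mathfrak s$, and define $v_a\in V$ by $\langle v_a,X\rangle=(Q(X),A_a)$. The orthogonal complement of $\mathfrak s$ in $\mathfrak h$ commutes with $\mathfrak s$. So the identity reads
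$$v_b=-\sum_a[A_a,A_b]v_a.$$
Equivalently, $q=\sum A_a\otimes v_a\in\mathfrak s\otimes V$ is fixed by the operator $\Omega=-\sum_c\operatorname{ad}A_c\otimes A_c$. Suppose that $q\ne0$.

Let $\theta$ be the highest root of $\mathfrak s$. Let $c(\mu)$ be the eigenvalue of the Casimir operator $-\sum A_c^2$ on the module of highest weight $\mu$. Consider a summand $V_\mu\subset V_{\mathbb C}$, and a constituent of $\mathfrak s_{\mathbb C}\otimes V_\mu$ with highest weight $\sigma$. On this constituent $\Omega$ acts by
$$\tfrac12\big(c(\sigma)-c(\theta)-c(\mu)\big)\le\tfrac12\big(c(\theta+\mu)-c(\theta)-c(\mu)\big)=(\theta,\mu).$$
Hence $(\theta,\mu)\ge1$ for some weight $\mu$ of $V_{\mathbb C}$.

Let $H\in\mathfrak s$ be the coroot of $\theta$. Its eigenvalues on $V_{\mathbb C}$ are $ik_1,\dots,ik_n$, with $k_j\in\mathbb Z$. Put $k=\max k_j$. Since $4/(\theta,\theta)=(H,H)=\frac12\sum k_j^2$, we obtain
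$$1\le(\theta,\mu)\le\tfrac12(\theta,\theta)\,k=\frac{4k}{\sum k_j^2}.$$
Both $k$ and $-k$ occur among the $k_j$, so $k\le2$. If $k=2$, the only nonzero $k_j$ are one $2$ and one $-2$. If $k=1$, at most four of the $k_j$ are nonzero. In both cases the subalgebra $\mathfrak{su}(2)$ associated with $\theta$ is small, a contradiction. ∎

**Lemma 6.** *The holonomy algebra $\mathfrak h\subset\mathfrak{so}(V)$ of an irreducible symmetric space of rank at least two contains no small subalgebra.*

*Proof.* Let $G$ be the connected holonomy group. We use two standard properties of a Cartan subspace $\mathfrak a\subset V$. First, $\langle\mathfrak h\mathfrak a,\mathfrak a\rangle=0$. Second, $V=\mathfrak a\oplus\mathfrak hY$ whenever $Y\in\mathfrak a$ is regular, that is, lies on none of the finitely many root hyperplanes.

Suppose that $\mathfrak u\subset\mathfrak h$ is small, and let $\pi$ be the orthogonal projection onto the associated subspace $U$. The first property and transitivity on the unit sphere of $U$ give
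$$\pi\gamma X\wedge\pi\gamma Y=0\qquad(X,Y\in\mathfrak a,\ \gamma\in G).\tag{11}$$
Choose $\mathfrak a$ with $\pi\mathfrak a\ne0$. For $\gamma$ near $1$, the kernel $N_\gamma$ of $\pi\gamma|_{\mathfrak a}$ is then a hyperplane in $\mathfrak a$, depending continuously on $\gamma$.

Suppose that $N_\gamma$ contains a regular vector $Y$, and take $X\in\mathfrak a\setminus N_\gamma$. Differentiating (11) gives $\pi\gamma X\wedge\pi\gamma BY=0$ for all $B\in\mathfrak h$. Hence $U=\pi\gamma(\mathfrak a+\mathfrak hY)$ is a line, which is false.

So each $N_\gamma$ is a root hyperplane. By continuity it is a fixed subspace $N$ for $\gamma$ near $1$, and $N\ne0$ because the rank is at least two. By analyticity, $\pi\gamma N=0$ for all $\gamma\in G$. Thus $GN$ spans a nonzero invariant subspace of $U^\perp$, contradicting irreducibility. ∎

**Proposition 7.** *Let $M$ be an affine sphere with irreducible holonomy. Then $DC=0$ in each of the following cases:*

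* *$\mathfrak h=\mathfrak{sp}(k)\oplus\mathfrak{sp}(1)$ with $n=4k\ge8$;*
* *$g$ is locally symmetric with $\mathfrak h=\mathfrak{spin}(9)$ and $n=16$;*
* *$g$ is locally symmetric of rank at least two.*

*Proof.* In each case $\mathrm{Ric}=\rho g$ with $\rho$ constant, and $\rho\neq0$ by Lemma 1. Fix a point $p$ and put $V=T_pM$. Define the curvature operator by $\mathcal R(X\wedge Y)=R(X,Y)$. It is self-adjoint with image in $\mathfrak h$, so it vanishes on $\mathfrak h^\perp$.

We first choose a simple ideal $\mathfrak s\subset\mathfrak h$ that contains no small subalgebra and satisfies $\mathcal R\mathfrak s=\mathfrak s$.

In the quaternionic case take $\mathfrak s=\mathfrak{sp}(1)$. Its nonzero elements are invertible, so it is not small. By Alekseevsky's decomposition, $R$ is a multiple of the curvature tensor of $\mathbb HP^k$ plus a Ricci-flat tensor with values in $\mathfrak{sp}(k)$ [Be, Ch. 14]. Since $\rho\ne0$, the operator $\mathcal R$ is a nonzero scalar on $\mathfrak s$.

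In the symmetric cases, $\mathcal R|_{\mathfrak h}$ is an equivariant bijection, so it preserves each simple ideal. A simple ideal exists because $\mathfrak h$ is irreducible and $n>2$. In rank at least two, Lemma 6 applies. For $\mathfrak{spin}(9)$ the weights are $\frac12(\pm a_1\pm a_2\pm a_3\pm a_4)$. Every nonzero element therefore has rank at least $8$, so there is no small subalgebra.

Now fix $U,W\in V$, and define $Q:V\to\mathfrak{so}(V)$ by
$$\langle Q(Z)X,Y\rangle=(R(X,Y)\cdot C)(Z,U,W)+\rho^{-1}\Delta C(R(X,Y)Z,U,W).$$
The map $Q$ takes values in $\mathfrak h$, because $\mathcal R$ vanishes on $\mathfrak h^\perp$. It satisfies the cyclic identity by (3) and the first Bianchi identity. It satisfies $\sum Q(e_i)e_i=0$ by (4) and $\sum R(e_i,Y)e_i=-\rho Y$.

Lemma 5 and $\mathcal R\mathfrak s=\mathfrak s$ now give, for all $Z,U,W\in V$,
$$(A\cdot C)(Z,U,W)=-\rho^{-1}\Delta C(AZ,U,W)\qquad(A\in\mathfrak s).$$
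The left side is symmetric in $Z$ and $U$. Let $\Psi$ be the symmetric endomorphism corresponding to $\Delta C(\cdot,\cdot,W)$. Then $\Psi A$ is symmetric, that is, $\Psi A=-A\Psi$ for all $A\in\mathfrak s$.

So for $A,B\in\mathfrak s$, the map $\Psi$ both commutes and anticommutes with $[A,B]$. As $\mathfrak s=[\mathfrak s,\mathfrak s]$, it follows that $\Psi\mathfrak s=0$. The span of $\mathfrak sV$ is nonzero and $\mathfrak h$-invariant, so it equals $V$. Hence $\Psi=0$.

We have shown that $\Delta C=0$. Since $|C|^2$ is constant by (2), we get $0=\frac12\Delta|C|^2=|DC|^2$. ∎

*Proof of Theorem C.* The four alternatives are mutually exclusive, and Proposition 4 handles the reducible case. Let $\mathfrak h\ne\mathfrak{so}(n)$ be irreducible. By Berger's theorem [Be, Ch. 10], either $g$ is locally symmetric, or $\mathfrak h$ is one of
$$\mathfrak u(m),\quad\mathfrak{sp}(k)\oplus\mathfrak{sp}(1),\quad\mathfrak{su}(m),\quad\mathfrak{sp}(k),\quad\mathfrak g_2,\quad\mathfrak{spin}(7)\qquad(m,k\ge2).$$
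The last four force $\mathrm{Ric}=0$, so Lemma 1 excludes them. The symmetric spaces of rank one add only $\mathfrak{spin}(9)$ to this list.

If $\mathfrak h=\mathfrak u(m)$, then Theorem A gives alternative (2), because Calabi products are reducible. In every other case Proposition 7 gives $DC=0$. By the theorem of [HLV2] quoted in §1, $M$ is locally a quadric, a Calabi product or a standard sphere. Quadrics have constant curvature and Calabi products are reducible. So $M$ is locally a standard sphere. ∎

## 8. Consequences and sharpness

*Proof of Corollary D.* (1) If $DC=0$, then $DR=0$ by the Gauss equation (1).

Conversely, suppose $DR=0$. By Lemma 2, $DC$ has no mixed components in the de Rham decomposition, and it vanishes on the flat factor. By §4, its restriction to an irreducible factor is a constant multiple of the corresponding tensor of that factor sphere. So we may assume that $\mathfrak h$ is irreducible, and then $g$ is Einstein with constant $s$.

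Lemma 1 excludes alternative (2) of Theorem C. In alternative (3), $DC=0$ by Proposition 7. In alternative (1), $g$ has nonzero constant curvature, so $M$ is a quadric by [VLS], and $C=0$.

(2) By the Cheng–Yau theorem (see [Lo] for the statement and its history), $\mathcal C$ contains a complete, properly embedded hyperbolic sphere $M$, centred at the vertex and meeting each ray once. In particular $M$ is simply connected, so its holonomy group is connected.

If $\mathfrak h$ is reducible, then de Rham's theorem makes (9) global. Hence $\mathcal C=\mathbb R_+\varphi_1(M_1)\times\mathbb R_+\varphi_2(M_2)$ is a product.

If $M$ is locally a standard sphere, then it is one globally, since both are connected, properly embedded analytic hypersurfaces. Then $\mathcal C$ is a matrix cone. Only alternative (1) of Theorem C remains. ∎

**Definiteness is necessary.** The graph of $u=x_1y_1+x_2y_2+x_1^3$ is an indefinite parabolic sphere, since $\det\operatorname{Hess}u=1$. Its metric
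$$g=2\,dx_1\,d\big(y_1+\tfrac32x_1^2\big)+2\,dx_2\,dy_2$$
is flat of signature $(2,2)$, and hence pseudo-Kähler. Its cubic form is $-3\,dx_1^3$, so the space $\{X:K_X=0\}$ has dimension three. On a special pseudo-Kähler manifold $K_{JX}=-JK_X$, so this space has even dimension. Thus this sphere is not special Kähler for any complex structure.
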